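\documentclass[reprint,showkeys,showpacs,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\newcommand{\LG}{\mathcal{L}_{GW}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{Gravitational waves from laser--matter interaction with a conserved source:\\
Ablation model, piston model and sharp limits on the luminosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gravitational waves emitted when a laser pulse of power $P$ strikes a target. We use linearized gravity, keep all multipoles, and take a conserved source which contains both the light and the matter. Our main result is independent of the acceleration mechanism: a passive target that converts the pulse in a single step, at a static or receding front, radiates at most the energy $(24G/5c^5)\int P^2dt$. The products may have any masses, speeds and directions, and the constant $24/5$ cannot be lowered. For slowly expanding targets we also obtain the sharp lower limit $GP^2/2c^5$ on the luminosity. The standard ablation flow lies exactly at this lower limit, because the quadrupole of its plasma cancels that of the absorbed light. For the piston we give the perturbation and the luminosity in closed form at all velocities. The luminosities exceed those of the quadrupole ablation and piston models of Kadlecov\'a \emph{et al.} by factors of about $10^3$ and $6\times10^3$.
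\end{abstract}

\pacs{52.38.-r, 04.30.Db, 52.27.Ny, 52.38.Kd}
\keywords{gravitational waves, laser--plasma interaction, ablation, laser piston, upper limits}
\maketitle

\section{Introduction}

The aim of this paper is to determine how much gravitational radiation a laser pulse can generate on a target, and where the ablation and piston models lie within the allowed range. These sources were proposed by Ribeyre and Tikhonchuk \cite{RT}. Kadlecov\'a, Klimo, Weber and Korn analyzed the shock wave \cite{K1} and the ablation and piston models \cite{K2} by applying the quadrupole formula to prescribed density profiles. The profiles of \cite{K2} do not conserve mass, as that paper notes for the ablation model, and the light is not part of the source.

Gelfer \emph{et al.} \cite{Gelfer} derived perturbations, spectra and angular distributions for relativistic ions in the piston and light sail regimes. Theirs is the closest earlier treatment of the piston. The field of the light pulse itself was studied in \cite{Ratzel,Lageyre,Atonga}, and the radiation of a body that emits photons in \cite{Damour}. These works evaluate particular sources, and the limit $h\lesssim GE/c^4r$ noted in \cite{RT} for an available energy $E$ is an order of magnitude estimate.

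We go beyond the individual models and optimize over all possible products of the interaction. The main result is the upper limit (\ref{main}). It is accompanied by the lower limit (\ref{floor}) for slow targets. Both constants are the best possible and, to our knowledge, both limits are new. Our starting point is the classical formula for the radiation from a collision \cite{Weinberg,Smarr,BT}.

Section \ref{s2} collects the linear theory. Sections \ref{s3} and \ref{s4} treat the ablation and piston models, each with estimates for the parameters of \cite{K2}. In Section \ref{s5} we derive the upper limit. Polarization and test particles are discussed in Section \ref{s6}, and Section \ref{s7} concludes. Two angular inequalities are proved in the Appendices.

\section{\label{s2}The perturbation generated by a conserved source}

\subsection{The wave zone formula}

We set $c=1$ in derivations and restore it in the final formulae. The laser propagates along $\hat{\bm z}$. The observer is at distance $r$ in the direction $\bm n$, with polar angles $\theta,\phi$. We write $\mu=\cos\theta$, $u=t-r$ and $\bm m=\bm e_\theta+i\bm e_\phi$. For a conserved tensor $T^{\alpha\beta}$, the two polarizations in the wave zone are \cite{Weinberg}
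\begin{align}
h_++ih_\times&=\frac{2G}{r}A(u,\bm n),\nonumber\\
A(u,\bm n)&=m_im_j\int T_{ij}(u+\bm n\cdot\bm x,\bm x)\,d^3x. \label{A}
\end{align}
No expansion in velocity or multipole order is made here. Since $\bm m\cdot\bm m=0$, an isotropic pressure does not contribute. The energy flux is $(\dot h_+^2+\dot h_\times^2)/16\pi G$, so the radiated energy is
\begin{equation}
E_{GW}=G\int\av{|\partial_uA|^2}du,\qquad \av{\cdot}=\frac1{4\pi}\int\cdot\;d\Omega. \label{E}
\end{equation}

A free particle with energy $\mathcal E$, momentum $\bm p$ and velocity $\bm v$ has $T_{ij}=p_ip_j\,\delta^3(\bm x-\bm x_0-\bm vt)/\mathcal E$. The integral in (\ref{A}) gives $(\bm p\cdot\bm m)^2/(\mathcal E-\bm p\cdot\bm n)$. In terms of the kinetic energy $K$ this equals $Kf_{\bm v}$, where
\begin{equation}
f_{\bm v}(\bm n)=(1+g)\frac{(\hat{\bm v}\cdot\bm m)^2}{1-\bm v\cdot\bm n},\qquad g=\sqrt{1-v^2}. \label{f}
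\end{equation}
For a photon $g=0$ and $K=\mathcal E$. The incident light has the pattern
\begin{equation}
f_L=1+\mu,\qquad \av{f_L^2}=\tfrac43, \label{fL}
\end{equation}
and light moving along $-\hat{\bm z}$ has the pattern $1-\mu$.

Free motion gives a constant $A$, and matter at rest gives zero. A collision at $(t,\bm x)$ changes $A$, at the retarded time $u=t-\bm n\cdot\bm x$, by
\begin{equation}
\Delta A=\sum_{\rm out}Kf_{\bm v}-\sum_{\rm in}Kf_{\bm v}. \label{vertex}
\end{equation}
This is the formula of \cite{Weinberg,BT}. We measure $h$ from its value before the pulse arrives.

\subsection{The limitations of the theory}

We describe the light by rays, that is, by its stress averaged over the optical cycle. Our results therefore concern the band set by the pulse envelope (GHz to THz), and not emission at optical frequencies \cite{Atonga}. We compute the burst that comes from the target. The laser, and any wall hit later by the products, emit separate bursts.

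A pulse of duration $\tau$ has length $c\tau$ and moves at speed $c$. The quadrupole formula is thus not applicable to the complete source, however small and slow the target may be.

\section{\label{s3}The gravitational wave characteristics of the ablation model}

\subsection{Set up of the experiment}

The pulse has power $P(t)$. A fraction $R(t)$ is reflected backwards and the rest is absorbed by a plasma of size $\ell\ll c\tau$ with velocities $v\ll c$. In this section we work to leading order in $\ell/c\tau$ and $v/c$. The geometry of the flow is arbitrary for the moment.

The plasma stress is $\rho v_iv_j+p\delta_{ij}$, so the plasma enters (\ref{A}) only through
\begin{equation}
Q_{ij}(t)=\int\rho v_iv_j\,d^3x .
\end{equation}
Adding the light by means of (\ref{vertex}), we get
\begin{equation}
\partial_uA=\dot Q_{ij}m_im_j-P\left[(1-R)+(1+R)\mu\right]. \label{Aabl}
\end{equation}

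\subsection{The luminosity and its lower limit}

Let $\hat Q$ be the traceless part of $Q$, let $|\hat Q|^2=\hat Q_{ij}\hat Q_{ij}$, and let $Z_{ij}=\hat z_i\hat z_j-\delta_{ij}/3$, so that $|Z|^2=2/3$. The azimuthal mean of $Q_{ij}m_im_j$ is $\frac32\hat Q_{zz}(1-\mu^2)$. Hence
\begin{equation}
\av{Q_{ij}m_im_j}=\hat Q_{zz},\qquad\av{\mu\,Q_{ij}m_im_j}=0 .
\end{equation}
We also have the usual quadrupole average $\av{|Q_{ij}m_im_j|^2}=\frac45|\hat Q|^2$. The luminosity $\LG=G\av{|\partial_uA|^2}$ is then
\begin{align}
\frac{\LG}{G}={}&\frac45\big|\dot{\hat Q}\big|^2-2(1-R)P\dot{\hat Q}_{zz}\nonumber\\
&+P^2\left[(1-R)^2+\frac{(1+R)^2}3\right].
\end{align}
Completing the square gives
\begin{align}
\LG=\frac G{c^5}\bigg\{&\frac45\Big|\dot{\hat Q}-\frac54(1-R)PZ\Big|^2\nonumber\\
&+P^2\Big(\frac12+\frac R3+\frac{R^2}2\Big)\bigg\}. \label{Labl}
\end{align}
The functions $Q_{ij}m_im_j$ span the mass quadrupole patterns. The first term is therefore the quadrupole luminosity of plasma and light together. The second term comes from the higher multipoles of the light, which no slow motion can compensate. For every flow and every pulse shape we obtain
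\begin{equation}
\LG\ge\frac{GP^2}{2c^5}. \label{floor}
\end{equation}

Suppose that $R=0$ and that $\dot{\hat Q}$ is axially symmetric about a direction $\bm e$, at an angle $\chi$ to the beam. We write $\dot{\hat Q}_{ij}=\kappa P(e_ie_j-\delta_{ij}/3)$. Then (\ref{Labl}) becomes
\begin{equation}
\LG=\frac{GP^2}{c^5}\left[\frac12+\frac8{15}\Big(\kappa-\frac54\Big)^2+2\kappa\sin^2\chi\right]. \label{Lkappa}
\end{equation}
For constant $\kappa$ we have $\kappa=(2K_\parallel-K_\perp)/E$. Here $K_\parallel$ and $K_\perp$ are the kinetic energies along and across $\bm e$, and $E(t)=\int^tP\,dt'$ is the absorbed energy. Thus $-1\le\kappa\le2$. At normal incidence, $\chi=0$, the bracket in (\ref{Lkappa}) lies between $1/2$ and $16/5$, and the perturbation is
\begin{equation}
h_+=\frac{2GE(u)}{c^4r}(1+\cos\theta)\left[\kappa(1-\cos\theta)-1\right]. \label{habl}
\end{equation}

\subsection{The conserving ablation flow}

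We now compute $\kappa$ for the standard planar flow \cite{Manheimer,Fabbro}. It consists of a strong shock, a sonic ablation front and an isothermal rarefaction. The intensity $I$ is constant, the gas has adiabatic index $5/3$, the cold target has density $\rho_0$, and $z$ is measured along the inward normal. We require a spot wider than $c_T\tau$ by a large factor, where $c_T$ is the isothermal sound speed of the corona. The edges then contain a negligible part of $Q_{ij}$.

The shocked layer has density $4\rho_0$, velocity $v_1$, pressure $p_1=\frac43\rho_0v_1^2$ and specific internal energy $v_1^2/2$. The shock moves with speed $4v_1/3$. The ablation front is at $z=wt$. On the laser side of it, with $s=(wt-z)/c_Tt>0$,
\begin{equation}
\rho=\rho_ce^{-s},\qquad v_z=w-c_T(1+s), \label{raref}
\end{equation}
where $\rho_c$ is the critical density. This solves the isothermal continuity and Euler equations.

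Let $j=\rho_cc_T$ and $\epsilon=\rho_c/4\rho_0$. Conservation of mass and momentum across the ablation front reads
\begin{equation}
4\rho_0(w-v_1)=j,\qquad p_1+j(w-v_1)=2jc_T .
\end{equation}
It follows that
\begin{equation}
v_1=\sigma c_T,\quad w=(\sigma+\epsilon)c_T,\quad\sigma=\sqrt{3\epsilon(2-\epsilon)}.
\end{equation}
The front stays behind the shock if $\epsilon\le1/2$, which we assume.

Put $y=2-\epsilon-\sigma$. By (\ref{raref}), the corona has mass $jt$ per unit area, mean velocity $-yc_T$, velocity variance $c_T^2$ and specific internal energy $\frac32c_T^2$. The shocked layer has mass $4\rho_0(4v_1/3-w)t=jty/\sigma$ per unit area, so the total momentum vanishes. For a spot of area $S$ we find
\begin{align}
Q_{zz}&=Stjc_T^2\left(y\sigma+y^2+1\right),\\
E&=Stjc_T^2\left(y\sigma+\tfrac12y^2+2\right)\nonumber\\
&=Stjc_T^2\left(4-5\epsilon+2\epsilon^2\right).
\end{align}
The relation $E=SIt$ fixes $c_T$, and the ratio $Q_{zz}/E$ is
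\begin{equation}
\kappa(\epsilon)=\frac{1+(2-\epsilon)\big[2-\epsilon-\sqrt{3\epsilon(2-\epsilon)}\big]}{4-5\epsilon+2\epsilon^2}. \label{kappa}
\end{equation}

For a dense target, $\epsilon\to0$, we recover $p_1=(\rho_c/2)^{1/3}I^{2/3}$, the pressure law used in \cite{K2}. In the same limit $\kappa\to5/4$. This is precisely the value at which the first term of (\ref{Labl}) vanishes for normal incidence. The standard ablation flow therefore emits \emph{no quadrupole radiation} at normal incidence, and it attains the lower limit (\ref{floor}). At oblique incidence, with complete absorption,
\begin{equation}
\LG=\frac{GP^2}{2c^5}\left(1+5\sin^2\chi\right),
\end{equation}
so tilting the target increases the luminosity by up to a factor of six.

\subsection{The estimates for an experiment}

We take the values of \cite{K2}: $P=0.5$~PW, $\tau=1$~ns, $S=1$~mm$^2$, $\rho_0=30$~mg/cm$^3$, $r=10$~m and a laser wavelength of $0.35\,\mu$m. Then $\epsilon\simeq1/4$, $\kappa\simeq0.72$ and $GP^2/c^5=6.9\times10^{-17}$~erg/s. Equations (\ref{Lkappa}) and (\ref{habl}) give
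\begin{equation}
\LG\simeq4.5\times10^{-17}\ {\rm erg/s},\qquad|h_+|\lesssim1.7\times10^{-39}.
\end{equation}
These two numbers are only indicative, because $c_T\tau\simeq1.8$~mm is comparable to the spot. The lower limit $\LG\ge3.4\times10^{-17}$~erg/s does not need a planar flow. It is about $10^3$ times the value $3.6\times10^{-20}$~erg/s of \cite{K2}, and it agrees in order of magnitude with the estimate of \cite{RT}.

\section{\label{s4}The gravitational wave characteristics of the piston model}

\subsection{Set up of the experiment}

We use the usual hole boring model \cite{Naumova,Robinson}. A thin front at $z_p(t)$ moves with velocity $\beta=\dot z_p$ into cold matter. It reflects the light, and it reflects each ion once, elastically in its own rest frame. The power $P$ is a function of $\xi=t-z$, and the density $\rho_0$ may depend on $z$. The spot has area $S$ and is narrow compared with $c\tau$. A wider spot is a sum of such columns, each shifted in $u$ by $-\bm n\cdot\bm x_\perp$.

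In a time $dt$ the front meets the light energy $dE=P(1-\beta)dt$ and the mass $dM=\rho_0S\beta\,dt$. The reflected light has energy $dE\,(1-\beta)/(1+\beta)$, and the ions leave with $v=2\beta/(1+\beta^2)$. Conservation of momentum and of energy reads
\begin{equation}
\frac{2\beta\,dM}{1-\beta^2}=\frac{2\,dE}{1+\beta},\qquad
dK=\frac{2\beta^2dM}{1-\beta^2}=\frac{2\beta\,dE}{1+\beta}. \label{cons}
\end{equation}
Both conditions are satisfied by the known piston velocity
\begin{equation}
\beta=\frac B{1+B},\qquad B^2=\frac P{S\rho_0c^3}.
\end{equation}
Away from the front all particles move freely, so the total source is exactly conserved.

\subsection{The analytical form of the perturbation and the luminosity}

Let $N=1-2\beta\mu+\beta^2$. By (\ref{f}), the ions have $f_{\bm v}=2(1-\mu^2)/N$. We insert the ions, the reflected light and the incident light into (\ref{vertex}):
\begin{align}
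\frac{dA}{dE}&=\frac{4\beta(1-\mu^2)}{(1+\beta)N}+\frac{1-\beta}{1+\beta}(1-\mu)-(1+\mu)\nonumber\\
&=\frac{2(1-\beta)(\beta-\mu)}N. \label{dApiston}
\end{align}
The perturbation for any pulse and any density profile is therefore
\begin{equation}
h_+=\frac{4G}{c^4r}\int\frac{(1-\beta)(\beta-\cos\theta)}{1-2\beta\cos\theta+\beta^2}\,dE, \label{hpiston}
\end{equation}
where the integral runs over the light that has met the front at times with $t-\mu z_p(t)\le u$.

Along the front, $du=(1-\beta\mu)dt$. By (\ref{E}), the energy emitted per unit laboratory time is
\begin{equation}
\LG=2GP^2(1-\beta)^4\int_{-1}^1\frac{(\mu-\beta)^2\,d\mu}{(1-\beta\mu)N^2}.
\end{equation}
We substitute $\mu=(x+\beta)/(1+\beta x)$, for which $N=(1-\beta^2)(1-\beta x)/(1+\beta x)$. The integrand becomes $x^2(1+\beta x)/(1-\beta^2x^2)^2$, and its odd part drops out. The result is
\begin{equation}
\LG=\frac{2GP^2}{c^5}\frac{(1-\beta)^4}{\beta^2}\left[\frac1{1-\beta^2}-\frac{{\rm artanh}\,\beta}\beta\right]. \label{Lpiston}
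\end{equation}

For $B\ll1$ the luminosity tends to $\frac43GP^2/c^5$, whatever the density and the spot area. The formula of \cite{K2} can be written as $\frac8{15}B^2GP^2/c^5$, which is smaller by the factor $2B^2/5$. The reason is visible in (\ref{hpiston}). Its leading term is proportional to $\cos\theta$ and comes from the reversal of the light. That term is odd under $z\to-z$ and has no quadrupole part.

For $B\gg1$ we get $\LG\simeq GP^2/c^5B^3$. On a given target the luminosity thus grows as $P^2$ and finally as $P^{1/2}$, in place of the $P^3$ law of \cite{RT,K2}.

\subsection{The estimates for an experiment}

The values of \cite{K2} are $P=7$~PW, $\tau=1$~ps, $\rho_0=1$~g/cm$^3$, a spot diameter of $30\,\mu$m and $r=10$~m. They give $B=0.019$ and
\begin{equation}
\LG\simeq1.7\times10^{-14}\ {\rm erg/s},
\end{equation}
compared with $2.7\times10^{-18}$~erg/s in \cite{K2}. The final $|h_+|$ is $4\times10^{-43}$ at $\theta=90^\circ$ and $1.6\times10^{-41}$ at $\theta=45^\circ$. It approaches $2.3\times10^{-41}$ at small angles. The value quoted in \cite{K2} is $3\times10^{-43}$.

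\section{\label{s5}The upper limit for a general target}

\subsection{Set up of the problem}

We now leave the mechanism unspecified. We call the interaction a \emph{single conversion} if it has the following three properties.

(i) A ray of power $P(\xi)$ ends on a front at depth $z(\xi)$ which is static or receding, $dz/d\xi\ge0$.

(ii) Products leave the front with total kinetic energy $W(\xi)\,d\xi$, light included, and then move freely. Their masses, speeds and directions are arbitrary and may vary with $\xi$.

(iii) The rest of the target carries no anisotropic stress. It may store energy, and it is heavy enough to take up any recoil without acquiring kinetic energy.

We call the target \emph{passive} if $\int W^2d\xi\le\int P^2d\xi$. This holds if the conversion is prompt, because energy conservation then gives $W\le P$. By Young's inequality it also holds if the energy is released with any fixed distribution of delays.

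The piston is a passive single conversion, and so is a mirror or an absorber at rest. The ablation flow is one to leading order. Indeed, when $\dot Q$ is positive semidefinite, $\dot Q_{ij}m_im_j$ is $W={\rm tr}\,\dot Q/2$ times a weighted mean of the patterns $2(\hat{\bm v}\cdot\bm m)^2$ along its eigenvectors.

\subsection{The derivation of the limit}

The essential input is a pair of inequalities, valid for every speed $0\le v\le1$ and every direction:
\begin{equation}
\av{|f_{\bm v}|^2}\le\frac{32}{15},\qquad{\rm Re}\av{f_{\bm v}f_L}\ge-\frac23. \label{ineq}
\end{equation}
They are proved in Appendices \ref{appA} and \ref{appB}. Both become equalities for slow motion perpendicular to the beam.

Let $\bar f_\xi$ be the mean of $f_{\bm v}$ over the products emitted at $\xi$, weighted by kinetic energy. The first inequality in (\ref{ineq}) holds for $\bar f_\xi$ by convexity, and the second by linearity. Equation (\ref{vertex}) gives $dA/d\xi=W\bar f_\xi-Pf_L$. With (\ref{fL}) we obtain
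\begin{equation}
\av{\left|\frac{dA}{d\xi}\right|^2}\le\frac{32}{15}W^2+\frac43PW+\frac43P^2. \label{pointwise}
\end{equation}

The conversion takes place at $t=\xi+z(\xi)$. It is observed at $u=\xi+(1-\mu)z(\xi)$, up to a shift that depends only on $\bm n$. By (i),
\begin{equation}
J\equiv\frac{du}{d\xi}=1+(1-\mu)\frac{dz}{d\xi}\ge1
\end{equation}
in every direction. We change variables in (\ref{E}) separately for each $\bm n$ and find
\begin{align}
E_{GW}&=G\int\av{\frac1J\left|\frac{dA}{d\xi}\right|^2}d\xi\nonumber\\
&\le\frac G{15c^5}\int\left(20P^2+20PW+32W^2\right)d\xi. \label{general}
\end{align}
This holds for any $W$, including a target with an energy gain. For a passive target the Cauchy--Schwarz inequality gives $\int PW\,d\xi\le\int P^2d\xi$. We arrive at the main result,
\begin{equation}
\boxed{\;E_{GW}\le\frac{24}5\,\frac G{c^5}\int P^2\,dt\;} \label{main}
\end{equation}

The limit extends to finite spots, to absorption distributed in depth and to several beams. Divide the light into rays of powers $w_\alpha P$, with $w_\alpha\ge0$ and $\sum w_\alpha=1$. Each ray may have its own position, direction and front, and each undergoes a passive single conversion. The amplitude $A$ is additive, and by (\ref{E}) $\sqrt{E_{GW}}$ is a norm of $\partial_uA$. The triangle inequality gives
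\begin{equation}
\sqrt{E_{GW}}\le\sum_\alpha w_\alpha\left(\frac{24G}{5c^5}\int P^2dt\right)^{1/2},
\end{equation}
which is again (\ref{main}).

If the fronts advance towards the laser with speeds up to $b<1$, then $dz/d\xi\ge-b/(1+b)$ and $J\ge(1-b)/(1+b)$. The limit is then multiplied by $(1+b)/(1-b)$.

\subsection{The optimality of the constant}

Consider a narrow ray. Let each portion $dE$ be absorbed by a mass $dM$ at rest, which leaves as two equal jets with velocities $v(\pm\sqrt{1-x^2},0,x)$. With $\gamma=1/g$, conservation of energy and momentum requires
\begin{equation}
(\gamma-1)dM=dE,\qquad\gamma vx\,dM=dE .
\end{equation}
These are solved by $x=v/(1+g)$, and no recoil is left over. For fixed $v$ and a dense enough target, the front moves arbitrarily slowly, so $J\to1$.

Now let $v\to0$. Then $W=P$ and $\bar f\to2(\hat{\bm x}\cdot\bm m)^2$, for which both relations (\ref{ineq}) are equalities. Consequently
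\begin{equation}
\frac{c^5E_{GW}}{G\int P^2dt}\to\frac{32}{15}+\frac43+\frac43=\frac{24}5 ,
\end{equation}
and no smaller constant is possible in (\ref{main}).

A simple target comes close to the limit. A small mirror at rest that deflects the beam by an angle $\chi$ has $W=P$ and $v=1$. Put $q=\sin^2(\chi/2)$. Equation (\ref{overlap}) below gives ${\rm Re}\av{f_{\bm v}f_L}=\frac43-\frac23q+4q\ln q$, which is proportional to the Hellings--Downs function \cite{HD}. Hence
\begin{equation}
\LG=\frac{GP^2}{c^5}\left(\frac43q-8q\ln q\right).
\end{equation}
The maximum is $8e^{-5/6}GP^2/c^5\simeq3.48\,GP^2/c^5$, at $q=e^{-5/6}$, or $\chi\simeq82.5^\circ$. This is $72\%$ of the limit and $2.6$ times the luminosity of a slow piston.

\subsection{The efficiency and the low frequency spectrum}

For a pulse of energy $E_L$ and peak power $P_{\max}$, Eq.~(\ref{main}) bounds the conversion efficiency by
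\begin{equation}
\frac{E_{GW}}{E_L}\le\frac{24GP_{\max}}{5c^5}\simeq1.3\times10^{-37}\,P_{\max}[{\rm PW}].
\end{equation}

Some restriction such as single conversion is necessary. A pulse reflected many times between distant mirrors radiates at every reflection, and an implosion can release its energy in a time much shorter than the pulse. Such schemes are not covered by (\ref{main}).

At zero frequency, however, the internal dynamics is irrelevant. Parseval's theorem and (\ref{E}) give $dE_{GW}/d\omega\to(G/\pi)\av{|\Delta A|^2}$, where $\Delta A$ is the total change of $A$ \cite{Weinberg,Smarr}. Suppose only that the target is initially at rest and that the final state consists of free particles and light with total kinetic energy at most $E_L$. The argument leading to (\ref{pointwise}) applies to $\Delta A$ and gives the sharp limit
\begin{equation}
\lim_{\omega\to0}\frac{dE_{GW}}{d\omega}\le\frac{24\,GE_L^2}{5\pi c^5}.
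\end{equation}

\section{\label{s6}The polarization and the motion of test particles}

In the piston model, and in planar ablation at normal incidence, all velocities are parallel to $\hat{\bm z}$. Since $\hat{\bm z}\cdot\bm m=-\sin\theta$ is real, $h_\times=0$ for any shape of the spot. The $\times$ amplitudes found in \cite{K2} are absent for the conserved source.

For constant $\beta$, the piston signal (\ref{hpiston}) changes sign on the cone $\cos\theta=\beta$. The ablation signal (\ref{habl}) with $\kappa=5/4$ changes sign on the cone $\cos\theta=1/5$. The nonzero limits as $\theta\to0$ belong to the idealization of exactly parallel rays. For an axially symmetric beam of finite divergence, $(\bm p\cdot\bm m)^2$ averages to zero when $\bm n=\pm\hat{\bm z}$, so nothing is radiated along the axis. Our formulae for the two models apply at angles from the axis larger than the divergence.

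Free test particles with a small transverse separation $(X_\theta,X_\phi)$ are displaced by
\begin{equation}
\delta X_\theta=\tfrac12h_+X_\theta,\qquad\delta X_\phi=-\tfrac12h_+X_\phi .
\end{equation}
For constant $\beta$ or $\kappa$, the strain is proportional to the laser energy delivered. A ring of particles therefore does not oscillate during the pulse. It deforms monotonically into an ellipse, and the piston leaves this deformation behind as a memory \cite{BT}.

\section{\label{s7}The conclusion}

We have treated the light and the target as one conserved source of gravitational waves. The natural unit of luminosity is then $GP^2/c^5$. In this unit the dense ablation target at normal incidence gives $1/2$, the least possible for a slow target. The slow piston gives $4/3$, grazing ablation up to $3$, and an optimally tilted mirror $3.48$. No passive single conversion gives more than $24/5$ over the pulse, and slow transverse jets approach this value.

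For the parameters of \cite{K2} the luminosities are three to four orders of magnitude above the values found there. The perturbations remain of order $10^{-39}$ or less at $10$~m, far below present sensitivities. A better target of this class can gain less than a factor of ten over ablation and a factor of $3.6$ over the slow piston. Larger gains at a given laser power require repeated interactions, compression of the energy in time, or an additional source of energy.

\appendix

\section{\label{appA}The norm of the pattern}

Put $y=\hat{\bm v}\cdot\bm n$, so that $|\hat{\bm v}\cdot\bm m|^2=1-y^2$. Since $1-y^2\le2(1-vy)$, we have $|f_{\bm v}|\le4$. It is therefore enough to prove (\ref{ineq}) for $0<v<1$, and the end points follow by dominated convergence.

We expand $(1-vy)^{-2}$ in powers of $vy$ and use
\begin{equation}
\av{y^{2k}(1-y^2)^2}=\frac8{(2k+1)(2k+3)(2k+5)} .
\end{equation}
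This gives
\begin{align}
\av{|f_{\bm v}|^2}&=\frac8{15}(1+g)^2\sum_{k\ge0}a_kv^{2k},\nonumber\\
a_k&=\frac{15}{(2k+3)(2k+5)} .
\end{align}
The generating function of the Catalan numbers $C_k$ gives
\begin{equation}
\frac4{(1+g)^2}=\sum_{k\ge0}b_kv^{2k},\qquad b_k=\frac{C_{k+1}}{4^k}.
\end{equation}
We have $a_0=b_0=1$ and
\begin{equation}
\frac{a_{k+1}}{a_k}=\frac{2k+3}{2k+7}<\frac{2k+3}{2k+6}=\frac{b_{k+1}}{b_k}.
\end{equation}
Hence $a_k\le b_k$ for all $k$, and $\av{|f_{\bm v}|^2}\le32/15$, with equality as $v\to0$.

\section{\label{appB}The overlap with the incident light}

We use the standard device of deriving the pattern from a scalar potential on the sphere (see, e.g., \cite{SZ}). Define
\begin{align}
F(s)&=(1-s)\ln(1-s)+s=\sum_{k\ge2}\frac{s^k}{k(k-1)},\nonumber\\
\Phi(\bm n)&=\frac{F(vy)}{1-g}.
\end{align}
On the unit sphere $m^am^b\nabla_a\nabla_by=0$. Also $d^2\Phi/dy^2=(1+g)/(1-vy)$. Therefore $f_{\bm v}=m^am^b\nabla_a\nabla_b\Phi$, and
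\begin{equation}
{\rm Re}f_{\bm v}=\left(\partial_\theta^2-\cot\theta\,\partial_\theta-\frac{\partial_\phi^2}{\sin^2\theta}\right)\Phi .
\end{equation}
The azimuthal mean of this expression is $(1-\mu^2)\bar\Phi''(\mu)$, where $\bar\Phi$ is the azimuthal mean of $\Phi$. Two integrations by parts give
\begin{align}
{\rm Re}\av{f_{\bm v}f_L}&=\frac12\int_{-1}^1(1+\mu)(1-\mu^2)\bar\Phi''d\mu\nonumber\\
&=2\Phi(\hat{\bm z})-2\av{(1+3\mu)\Phi}.
\end{align}
By symmetry about $\hat{\bm v}$, $\av{\mu\Phi}=(\hat{\bm v}\cdot\hat{\bm z})\av{y\Phi}$. With $s=\bm v\cdot\hat{\bm z}$ we obtain
\begin{equation}
{\rm Re}\av{f_{\bm v}f_L}=\frac2{1-g}\left[F(s)-a(v)-b(v)s\right], \label{overlap}
\end{equation}
where
\begin{align}
a(v)&=\av{F(vy)}=\sum_{k\ge1}\frac{v^{2k}}{(2k-1)\,2k\,(2k+1)},\\
b(v)&=\frac3v\av{yF(vy)}=\sum_{k\ge1}\frac{3v^{2k}}{2k\,(2k+1)(2k+3)}.
\end{align}
Direct integration at $v=1$ gives $a(1)=\ln2-\frac12$ and $b(1)=\frac56-\ln2$.

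The convex function $F(s)-bs$ has its minimum at $s=1-e^{-b}$. Its value there is $1-b-e^{-b}\ge-b^2/2$. Both series above have positive coefficients, so
\begin{equation}
a(v)\le\frac{v^2}6+\Big(\ln2-\frac23\Big)v^4,\qquad b(v)\le b(1)\,v^2 .
\end{equation}
Since $\ln2-\frac23+\frac12b(1)^2<0.037<\frac1{24}$ and $1-g\ge v^2/2+v^4/8$, we get
\begin{equation}
a+\frac{b^2}2\le\frac{v^2}6+\frac{v^4}{24}\le\frac{1-g}3 .
\end{equation}
Inserting this into (\ref{overlap}) yields ${\rm Re}\av{f_{\bm v}f_L}\ge-2/3$. As $v\to0$ the overlap tends to $2(\hat{\bm v}\cdot\hat{\bm z})^2-2/3$, so equality is approached for motion perpendicular to the beam.

\end{document}
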